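\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nc}[1]{\|#1\|_{\mathrm{nc}}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

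\title{Rational Rounding for the\\ Noncommutative Grothendieck Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naor, Regev and Vidick showed that a bilinear form can be maximized in
polynomial time to within any factor larger than $2$ over pairs of unitary
matrices, and any factor larger than $2\sqrt2$ over pairs of orthogonal
matrices. We give an elementary and self-contained proof of this theorem.
The rounding procedure applies the rational map $Z\mapsto 2Z(I+Z^*Z)^{-1}$ to
a random projection of a solution of a semidefinite program, and its analysis
consists of two quadratic identities and a fourth moment estimate. This also
proves Haagerup's sharp noncommutative Grothendieck inequality for matrices
without complex analysis or duality.
\end{abstract}

\section{Introduction}

We write $M_n(\C)$ for the complex $n\times n$ matrices, and $\U_n$ and $\O_n$
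for the unitary and the real orthogonal ones. The operator norm is denoted
$\|\cdot\|$, a matrix $A$ with $\|A\|\le1$ is called a contraction, and
inequalities between Hermitian matrices refer to the positive semidefinite
order. A complex $4$-tensor $M=(M_{ijkl})_{i,j,k,l=1}^n$ defines the
sesquilinear form
\[
 M(A,B)=\sum_{i,j,k,l=1}^n M_{ijkl}A_{ij}\overline{B_{kl}}
\]
on $M_n(\C)$. Set
\[
 \opt_\C(M)=\max_{U,V\in\U_n}|M(U,V)|
 \qquad\text{and, for real $M$,}\qquad
 \opt_\R(M)=\max_{U,V\in\O_n}M(U,V).
\]

\begin{theorem}[Naor, Regev and Vidick \cite{NRV}]\label{thm:main}
For every $K>2$ there is a deterministic polynomial-time algorithm which, given
a complex $4$-tensor $M$, finds $U,V\in\U_n$ with
\[
 \opt_\C(M)\le K\,|M(U,V)|.
\]
For every $K>2\sqrt2$ there is a deterministic polynomial-time algorithm which,
given a real $4$-tensor $M$, finds $U,V\in\O_n$ with
\[
 \opt_\R(M)\le K\,M(U,V).
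\]
\end{theorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:main}. Its applications, which include robust principal
component analysis and the orthogonal Procrustes problem, are described
in~\cite{NRV}. Bri\"et, Regev and Saket~\cite{BRS} proved that it is NP-hard to
achieve any constant factor smaller than $2$.

\begin{remark}
Our running times are polynomial in the size of the input and in
$\log(1/(K-2))$, respectively $1/(K-2\sqrt2)$. As in~\cite{NRV}, the standard
matrix factorizations are treated as polynomial-time operations and their
round-off errors are not tracked. Beyond basic linear algebra and calculus, the
only fact used without proof is that semidefinite programs can be solved
efficiently.
\end{remark}

\subsection{The noncommutative Grothendieck inequality}

A vector-valued matrix is a finite sequence $X=(X_1,\dots,X_d)$ in $M_n(\C)$,
or equivalently an $n\times n$ matrix with entries in $\C^d$. For two such
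sequences $X,Y$ of the same length, write
\[
 XX^*=\sum_{r=1}^d X_rX_r^*,\qquad X^*X=\sum_{r=1}^d X_r^*X_r,\qquad
 M(X,Y)=\sum_{r=1}^d M(X_r,Y_r).
\]
Call $X$ \emph{admissible} if $\|XX^*\|+\|X^*X\|\le2$, and define
\[
 \nc{M}=\sup\big\{|M(X,Y)|:\ X,Y\text{ admissible}\big\}.
\]
Let $\SDP_\C(M)$ be the same supremum, restricted to pairs with
$XX^*=X^*X=YY^*=Y^*Y=I$. Both quantities are values of semidefinite programs,
and $\opt_\C(M)\le\SDP_\C(M)\le\nc{M}$. The noncommutative Grothendieck
inequality reverses these bounds:
\begin{equation}\label{eq:ncgi}
 \nc{M}\le2\,\opt_\C(M).
\end{equation}
With an unspecified constant this was conjectured by Grothendieck and proved by
Pisier~\cite{Pis78}, and a simpler proof was later found by
Kaijser~\cite{Kai}. The constant $2$ is due to Haagerup~\cite{Haa}. It cannot
be improved, even if $\nc{M}$ is replaced by $\SDP_\C(M)$~\cite{HI}. See the
survey~\cite{Pis12} for the history. We do not assume~\eqref{eq:ncgi}; it will
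be a consequence of our analysis.

\subsection{The rounding algorithm}

The rounding procedure is shown in Figure~\ref{fig:round}.

\begin{figure}[ht]
\hrule\medskip
\centerline{\textbf{Rational rounding procedure}}
\begin{enumerate}
\item The input is a pair $X=(X_1,\dots,X_d)$, $Y=(Y_1,\dots,Y_d)$. Choose
four-wise independent $z_1,\dots,z_d$, each uniform in $\{1,i,-1,-i\}$.
\item Set $\displaystyle Z=\frac1{\sqrt2}\sum_{r=1}^d z_rX_r$ and
$\displaystyle W=\frac1{\sqrt2}\sum_{r=1}^d z_rY_r$.
\item Output $A=2Z(I+Z^*Z)^{-1}$ and $B=2W(I+W^*W)^{-1}$.
\end{enumerate}
\hrule
\caption{Rounding two vector-valued matrices to two contractions.}
\label{fig:round}
\end{figure}

The third step keeps the singular vectors of $Z$ and $W$ and replaces each
singular value $x$ by $2x/(1+x^2)\in[0,1]$. Hence $A$ and $B$ are contractions.
They are easily converted to unitaries without loss
(Section~\ref{sec:derand}).

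\begin{theorem}\label{thm:round}
Let $\e\in(0,1/2)$, and let $X,Y$ be admissible with
$\Re M(X,Y)\ge(1-\e^2/4)\nc{M}$. Then the contractions $A,B$ of
Figure~\ref{fig:round} satisfy
\[
 \E\big[\Re M(A,B)\big]\ge\Big(\frac12-\e\Big)\nc{M}.
\]
\end{theorem}

The corresponding theorem of~\cite{NRV} asks only for accuracy $\e$, rather
than $\e^2/4$, in the semidefinite program. This makes no difference to
Theorem~\ref{thm:main}, because the cost of solving the program is
polylogarithmic in the accuracy. For completeness, Section~\ref{sec:iterate}
shows that repeating the procedure recovers the linear dependence on $\e$.

\subsection{The idea of the analysis}

We use the rounded pair $(A,B)$ to perturb the solution of the semidefinite
program, and then appeal to the optimality of that solution. For a small
$\kappa>0$, replace $Z$ and $W$ by
\[
 \big(Z-\kappa A,\ \sqrt\kappa\,(Z-A)\big)\qquad\text{and}\qquad
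 \big(W-\kappa B,\ -\sqrt\kappa\,(W-B)\big).
\]
The second coordinates are chosen so that the mixed terms $M(Z,B)$ and $M(A,W)$
cancel. The objective thus changes from $v=\E[M(Z,W)]$ to
$(1-\kappa)(v-\kappa\,\E[M(A,B)])$. At the same time, a fourth moment estimate
shows that the quantities $\E[ZZ^*]$, $\E[Z^*Z]$, $\E[WW^*]$, $\E[W^*W]$ shrink
by a factor $1-2\kappa+O(\kappa^2)$. If $(X,Y)$ is optimal, the objective must
shrink at least as much. Comparing the terms of first order in $\kappa$ gives
$\Re\E[M(A,B)]\ge v=\frac12\nc{M}$.

\paragraph{Comparison with previous work.}
The closest earlier work is~\cite{NRV}, which makes Haagerup's
complex-analytic proof algorithmic. The random projection in
Figure~\ref{fig:round} comes from these two papers, as does the fourth moment
estimate (Lemma~\ref{lem:moment}; compare \cite[Lem.~4.1]{Haa}). The algorithm
of~\cite{NRV} goes on to raise $|Z|$ and $|W|$ to the imaginary powers $\pm it$,
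where $t$ has the hyperbolic secant distribution. Its analysis rests on the
Fourier transform of that distribution, which is where the function
$2x/(1+x^2)$ appears there. Derandomizing it requires modifying small singular
values, truncating $t$ and discretizing it. None of these steps is needed here.

Bounding a rounding error by the semidefinite program itself is a familiar
idea. It appears in Rietz's proof of the commutative inequality~\cite{Rie}, and
in the algorithms of Alon and Naor~\cite{AN}, one of which combines truncation
with four-wise independence. Truncation of singular values was used by
Kaijser~\cite{Kai}, and the algorithm derived from his proof in~\cite{NRV}
achieves the factor $3\sqrt3$ for real tensors. Haagerup and Musat~\cite{HM}
combined truncation, the fourth moment estimate and an iteration to find the
sharp constant in the noncommutative Khintchine inequality. Our
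bound~\eqref{eq:a} plays the role of their truncation bound. The new ingredient
is the perturbation above, through which estimates of this elementary kind
yield the sharp constant in~\eqref{eq:ncgi}.

In the real case we follow the plan of~\cite{NRV}: solve the complex problem,
then round phases to signs at the cost of Krivine's factor
$\sqrt2$~\cite{Kri}. In~\cite{NRV} this is done through a reduction to
Hermitian tensors and by quoting Krivine's series representation of the cosine.
We replace the reduction by a classical factorization of unitary matrices, and
prove the two-dimensional step in full by a shortened version of Krivine's
argument.

\paragraph{Roadmap.}
Section~\ref{sec:complex} proves Theorem~\ref{thm:round} and the complex case
of Theorem~\ref{thm:main}. Section~\ref{sec:real} deduces the real case.
Sections~\ref{sec:iterate} and~\ref{sec:direct} are supplements that
Theorem~\ref{thm:main} does not depend on.

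\section{The complex case}\label{sec:complex}

\subsection{Analysis of the rounding procedure}\label{sec:analysis}

Throughout this section $X,Y$ are admissible, $Z,W,A,B$ are as in
Figure~\ref{fig:round}, and $z=(z_1,\dots,z_d)$ is drawn uniformly from a
finite list $\Omega$. Since $\E[z_p\overline{z_q}]=\delta_{pq}$,
\begin{equation}\label{eq:second}
 \E[M(Z,W)]=\tfrac12M(X,Y),\qquad \E[ZZ^*]=\tfrac12XX^*,\qquad
 \E[Z^*Z]=\tfrac12X^*X.
\end{equation}

\begin{lemma}\label{lem:moment}
We have $\E[(ZZ^*)^2]\le\E[ZZ^*]$ and $\E[(Z^*Z)^2]\le\E[Z^*Z]$, and likewise
for $W$.
\end{lemma}

\begin{proof}
The expectation $\E[z_p\overline{z_q}z_r\overline{z_s}]$ equals $1$ if
$(p,r)=(q,s)$ or $(p,r)=(s,q)$, and vanishes otherwise. Therefore
\begin{align*}
 4\,\E[(ZZ^*)^2]&=(XX^*)^2+\sum_{p\ne q}X_pX_q^*X_qX_p^*
 \le(XX^*)^2+\sum_pX_p(X^*X)X_p^*\\
 &\le\big(\|XX^*\|+\|X^*X\|\big)XX^*\le2XX^*=4\,\E[ZZ^*].
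\end{align*}
For the second inequality, replace each $X_r$ by $X_r^*$ and each $z_r$ by
$\overline{z_r}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\kappa\in(0,1/4]$ and $\theta=1-\kappa+4\kappa^2$. There are admissible
$X',Y'$ such that for every $M$,
\begin{equation}\label{eq:key}
 M(X,Y)=2\kappa\,\E[M(A,B)]+\theta\,M(X',Y').
\end{equation}
\end{proposition}

\begin{proof}
We use two identities, both verified by expanding:
\begin{align}
 M(Z-\kappa A,W-\kappa B)-\kappa M(Z-A,W-B)
 &=(1-\kappa)\big(M(Z,W)-\kappa M(A,B)\big),\label{eq:id1}\\
 (x-\kappa a)^2+\kappa(x-a)^2
 &=(1-3\kappa)x^2+\kappa(2x-a)^2+\kappa^2a^2.\label{eq:id2}
\end{align}
Put $c=2/((1-\kappa)\theta)$. Define $X'$ and $Y'$, each with two components
for every $z\in\Omega$, by
\[
 X'=\sqrt{\frac{c}{|\Omega|}}\,
 \Big(Z-\kappa A,\ \sqrt\kappa\,(Z-A)\Big)_{z\in\Omega},\qquad
 Y'=\sqrt{\frac{c}{|\Omega|}}\,
 \Big(W-\kappa B,\ -\sqrt\kappa\,(W-B)\Big)_{z\in\Omega}.
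\]
By \eqref{eq:id1} and \eqref{eq:second},
\[
 M(X',Y')=c(1-\kappa)\Big(\tfrac12M(X,Y)-\kappa\,\E[M(A,B)]\Big),
\]
which is~\eqref{eq:key}.

It remains to check admissibility. For $x\ge0$ and $a=2x/(1+x^2)$ we have
\begin{equation}\label{eq:a}
 0\le a\le2x\qquad\text{and}\qquad 0\le2x-a=ax^2\le x^2,
\end{equation}
so \eqref{eq:id2} is at most $(1-3\kappa+4\kappa^2)x^2+\kappa x^4$. Since $Z$
and $A$ have the same singular vectors, applying this to each singular value of
$Z$ gives
\[
 (Z-\kappa A)(Z-\kappa A)^*+\kappa(Z-A)(Z-A)^*
 \le(1-3\kappa+4\kappa^2)ZZ^*+\kappa(ZZ^*)^2.
\]
Take expectations, and use Lemma~\ref{lem:moment} and \eqref{eq:second}:
\[
 X'X'^*\le c\,(1-2\kappa+4\kappa^2)\,\E[ZZ^*]
 =\frac{1-2\kappa+4\kappa^2}{(1-\kappa)\theta}\,XX^*\le XX^*.
\]
The last step holds because
$(1-\kappa)\theta=1-2\kappa+4\kappa^2+\kappa^2(1-4\kappa)$. In the same way
$X'^*X'\le X^*X$, $Y'Y'^*\le YY^*$ and $Y'^*Y'\le Y^*Y$. Hence $X'$ and $Y'$
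are admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Take $\kappa=\e/4$, so that $\Re M(X,Y)\ge(1-4\kappa^2)\nc{M}$. Since
$|M(X',Y')|\le\nc{M}$, the real part of \eqref{eq:key} gives
\[
 2\kappa\,\E[\Re M(A,B)]\ge(1-4\kappa^2-\theta)\nc{M}
 =2\kappa\Big(\frac12-\e\Big)\nc{M}.\qedhere
\]
\end{proof}

\subsection{The deterministic algorithm}\label{sec:derand}

Fix $\e\in(0,1/2)$. The algorithm has three steps, all of them standard.

\emph{Solving the relaxation.} The matrices $XX^*,X^*X,YY^*,Y^*Y$ and the
number $M(X,Y)$ are linear functions of the Gram matrix $G$ of the $2n^2$
vector entries of $X$ and $Y$. Multiplying $X$ by a phase makes $M(X,Y)$
nonnegative. Thus $\nc{M}$ is the maximum of $\Re M(X,Y)$ over $G\ge0$ and
$s,t\in\R$ subject to
\[
 XX^*\le sI,\qquad X^*X\le(2-s)I,\qquad YY^*\le tI,\qquad Y^*Y\le(2-t)I.
\]
The feasible set is bounded and contains a ball of radius $1/\poly(n)$ around
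the point $G=I/(2n)$, $s=t=1$. Also $\nc{M}\ge\max|M_{ijkl}|$. The ellipsoid
method~\cite{GLS} therefore finds $X,Y$ as in Theorem~\ref{thm:round}, with
$d\le2n^2$, in time polynomial in the size of $M$ and in $\log(1/\e)$.

\emph{Trying every $z$.} Let $F$ be the smallest field of characteristic $2$
with at least $\max\{d,4\}$ elements. Evaluate a uniformly random polynomial of
degree at most $3$ over $F$ at $d$ distinct points, and apply a fixed map
$F\to\{1,i,-1,-i\}$ whose fibers have equal size. This gives four-wise
independent $z_1,\dots,z_d$ with $|\Omega|=O(d^4)$. Compute $A,B$ for every
$z\in\Omega$ and keep the pair for which $\Re M(A,B)$ is largest.

\emph{Passing to unitaries.} With $B$ fixed, we can write
$\Re M(A,B)=\Re\Tr(C^*A)$ for a matrix $C$ that does not depend on $A$. If
$C=U|C|$ is a polar decomposition with $U\in\U_n$, then
$\Re\Tr(C^*A)\le\Tr|C|=\Re\Tr(C^*U)$. So replacing $A$ by $U$ does not decrease
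$\Re M(A,B)$. Then replace $B$ by some $V\in\U_n$ in the same way.

By Theorem~\ref{thm:round}, the resulting $U,V\in\U_n$ satisfy
\begin{equation}\label{eq:complex}
 \Re M(U,V)\ge\Big(\frac12-\e\Big)\nc{M}\ge\Big(\frac12-\e\Big)\opt_\C(M).
\end{equation}
Taking $\e=1/2-1/K$ proves the complex case of Theorem~\ref{thm:main}, and
letting $\e\to0$ proves~\eqref{eq:ncgi}.\qed

\subsection{Rounding an arbitrary feasible solution}\label{sec:iterate}

The pair $X',Y'$ of Proposition~\ref{prop:key} is explicit, so it can be
rounded in turn.

\begin{theorem}\label{thm:iterate}
Given $M$, admissible $X,Y$ and $\delta\in(0,1/2]$, one can find $U,V\in\U_n$
with
\[
 \Re M(U,V)\ge\tfrac12|M(X,Y)|-\delta\nc{M}
\]
in deterministic time $\poly(n,d,1/\delta)$, without solving a semidefinite
program.
\end{theorem}

\begin{proof}
We may assume that $M(X,Y)\ge0$. Let $\kappa=\delta/4$ and
$T=\lceil(8/\delta)\log(1/\delta)\rceil$. Then
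$1-\theta=\kappa(1-\delta)\ge\delta/8$, so $\theta^T\le\delta$. Apply
Proposition~\ref{prop:key} $T$ times, each time to the pair $X',Y'$ from the
previous round. Between rounds, express the $2n^2$ vector entries in an
orthonormal basis of their span, which keeps $d\le2n^2$. Let $v$ be the largest
value of $\Re M(A,B)$ among the pair $(0,0)$ and all the pairs encountered.
Iterating~\eqref{eq:key},
\[
 M(X,Y)\le\frac{2\kappa}{1-\theta}\,v+\theta^T\nc{M}
 \le\frac{2v}{1-\delta}+\delta\nc{M}.
\]
Since $M(X,Y)\le\nc{M}$, it follows that $v\ge\frac12M(X,Y)-\delta\nc{M}$.
Finally, pass to unitaries as before.
\end{proof}

Let $R$ be either $\SDP_\C(M)$ or $\nc{M}$, so that $\nc{M}\le2R$
by~\eqref{eq:ncgi}. If $|M(X,Y)|\ge(1-\e)R$, then Theorem~\ref{thm:iterate}
with $\delta=\e/4$ gives $\Re M(U,V)\ge(1/2-\e)R$. This is the rounding
guarantee of~\cite{NRV} for both relaxations.

\section{The real case}\label{sec:real}

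The real case of Theorem~\ref{thm:main} is obtained by combining the complex
algorithm with the following result.

\begin{theorem}\label{thm:real}
Given a real $4$-tensor $M$, matrices $A,B\in\U_n$ and $L\in\N$, one can find
$U,V\in\O_n$ with
\[
 M(U,V)\ge\frac1{\sqrt2}\Big(\Re M(A,B)-\frac{\opt_\C(M)}{L}\Big)
\]
in deterministic time $\poly(n,L)$.
\end{theorem}

Indeed, let $A,B$ be the unitaries provided by~\eqref{eq:complex}, and let
$L=\lceil1/\e\rceil$. For $\e<1/4$ we get
\[
 M(U,V)\ge\frac1{\sqrt2}\Big(\frac12-2\e\Big)\opt_\C(M)
 \ge\frac{1-4\e}{2\sqrt2}\,\opt_\R(M),
\]
which gives any factor $K>2\sqrt2$. The rest of this section proves
Theorem~\ref{thm:real}.

\subsection{Rounding phases to signs}

We need one auxiliary function. It is a variant of the one used by
Krivine~\cite{Kri}, chosen so that the signs of its Fourier coefficients are
evident. Sums over $\ell$ range over odd positive integers.

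\begin{lemma}\label{lem:h}
There is a continuously differentiable function
$h(t)=\sum_\ell c_\ell\cos(\ell t)$ with $|h'|\le2/\pi$ and
\begin{equation}\label{eq:c}
 c_1-\sum_{\ell\ge3}|c_\ell|=\frac1{\sqrt2},\qquad
 \sum_{\ell\ge3}(\ell-1)|c_\ell|\le\frac1{\sqrt2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be the even function with $h(t+\pi)=-h(t)$ and
\[
 h(t)=\frac12+\frac{\cos2t}{\pi}\quad\text{on }[0,\pi/4],\qquad
 h(t)=1-\frac{2t}{\pi}\quad\text{on }[\pi/4,\pi/2].
\]
It is continuously differentiable, $|h'|\le2/\pi$, and its Fourier series
contains only cosines of odd frequency. Integrating by parts twice,
\[
 c_\ell=\frac4\pi\int_0^{\pi/2}h(t)\cos(\ell t)\,dt
 =\frac{16}{\pi^2\ell^2}\int_0^{\pi/4}\cos(2t)\cos(\ell t)\,dt
 =\frac{32\cos(\ell\pi/4)}{\pi^2\ell^2(4-\ell^2)}.
\]
Thus $c_\ell\cos(\ell\pi/4)$ equals $c_1/\sqrt2$ for $\ell=1$ and
$-|c_\ell|/\sqrt2$ for $\ell\ge3$. The equality in~\eqref{eq:c} is therefore
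the statement $h(\pi/4)=1/2$. For the inequality, note that $32/\pi^2\le4$, and
that $\ell-1\le\ell^2-4$ when $\ell\ge3$. Hence
$\sqrt2\sum_{\ell\ge3}(\ell-1)|c_\ell|\le4\sum_{\ell\ge3}(\ell^2-1)^{-1}=1$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $m_{jk},\alpha_j,\beta_k\in\R$ for $j,k\in\{1,\dots,n\}$. Put
\[
 S(q)=\sum_{j,k}m_{jk}\cos\big(q(\alpha_j-\beta_k)\big)\qquad\text{and}\qquad
 \Gamma=\sup_{q\in\N}|S(q)|.
\]
For every $L\in\N$ one can find, in time $\poly(n,L)$, signs
$\sigma,\tau\in\{-1,1\}^n$ with
\[
 \sum_{j,k}m_{jk}\sigma_j\tau_k\ge\frac1{\sqrt2}\Big(|S(1)|-\frac\Gamma L\Big).
\]
\end{lemma}

\begin{proof}
For each $q\in\{1,\dots,L\}$, the zeros of the functions
$u\mapsto\sin(u-q\beta_k)$ cut the circle into at most $2n$ arcs. For each arc,
take $u$ in its interior, set $\tau_k=\sign\sin(u-q\beta_k)$, and choose
$\sigma$ so that $\sum_{j,k}m_{jk}\sigma_j\tau_k=\sum_j|\sum_km_{jk}\tau_k|$.
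Output the best of these candidates, and call its value $v$.

Since $h(t+\pi)=-h(t)$, for all $\alpha,\beta\in\R$ we have
\[
 h(\alpha-\beta)=\frac12\int_\beta^{\beta+\pi}h'(\alpha-u)\,du
 =\frac1{2\pi}\int_0^{2\pi}\frac\pi2h'(\alpha-u)\,\sign\sin(u-\beta)\,du.
\]
Apply this with $\alpha=q\alpha_j$ and $\beta=q\beta_k$, multiply by $m_{jk}$
and sum. As $|\frac\pi2h'|\le1$, we obtain for every $q\le L$,
\begin{equation}\label{eq:v}
 v\ge\Big|\sum_{j,k}m_{jk}\,h\big(q(\alpha_j-\beta_k)\big)\Big|
 =\Big|\sum_\ell c_\ell S(\ell q)\Big|.
\end{equation}

Now choose $q\in\N$ to maximize $|S(q)|-q\Gamma/L$. We may take $q\le L$,
because for $q>L$ this expression is at most $-\Gamma/L$, which does not exceed
its value at $q=1$. By maximality, $|S(\ell q)|\le|S(q)|+(\ell-1)q\Gamma/L$ for
every $\ell$. Hence, by \eqref{eq:v} and \eqref{eq:c},
\begin{align*}
 v&\ge\Big(c_1-\sum_{\ell\ge3}|c_\ell|\Big)|S(q)|
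 -\frac{q\Gamma}L\sum_{\ell\ge3}(\ell-1)|c_\ell|\\
 &\ge\frac1{\sqrt2}\Big(|S(q)|-\frac{q\Gamma}L\Big)
 \ge\frac1{\sqrt2}\Big(|S(1)|-\frac\Gamma L\Big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

We first recall the Cartan decomposition of a unitary matrix: $A=PDQ$, with
$P,Q\in\O_n$ and $D$ a diagonal unitary. To compute it, write
$A^\tp A=H+iH'$ with $H,H'$ real. This matrix is symmetric and unitary, so
$H,H'$ are symmetric and $(H+iH')(H-iH')=I$. The imaginary part of the last
equation says that $H$ and $H'$ commute. Diagonalizing them simultaneously
gives $A^\tp A=Q^\tp D^2Q$, with $Q\in\O_n$ and $D$ a diagonal unitary. The
matrix $P=AQ^\tp D^{-1}$ is unitary and satisfies $P^\tp P=I$. Thus
$P^\tp=P^*$, and $P$ is real.

Write $D=\diag(e^{i\alpha_1},\dots,e^{i\alpha_n})$ and $E_j=Pe_je_j^\tp Q$,
where $e_1,\dots,e_n$ is the standard basis, and treat $B$ in the same way.
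Then
\[
 A=\sum_je^{i\alpha_j}E_j\qquad\text{and}\qquad B=\sum_ke^{i\beta_k}F_k
\]
with real matrices $E_j,F_k$. Any combination of the $E_j$, or of the $F_k$,
with coefficients of modulus $1$ is unitary. Apply Lemma~\ref{lem:planar} to
the real numbers $m_{jk}=M(E_j,F_k)$. We have
\[
 S(q)=\Re M\Big(\sum_je^{iq\alpha_j}E_j,\ \sum_ke^{iq\beta_k}F_k\Big),
\]
so $S(1)=\Re M(A,B)$ and $\Gamma\le\opt_\C(M)$. The matrices
$U=\sum_j\sigma_jE_j$ and $V=\sum_k\tau_kF_k$ are orthogonal, and
$M(U,V)=\sum_{j,k}m_{jk}\sigma_j\tau_k$. This proves Theorem~\ref{thm:real},
and with it Theorem~\ref{thm:main}.\qed

\begin{remark}
The Hermitian case treated in~\cite{NRV} follows in the same way. If
$M_{ijkl}=\overline{M_{jilk}}$ for all indices, take $E_j$ and $F_k$ to be the
rank-one projections in spectral decompositions of $A$ and $B$. The numbers
$m_{jk}$ are again real, and $U,V$ are Hermitian unitaries satisfying the bound
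of Theorem~\ref{thm:real}.
\end{remark}

\section{A direct procedure for real tensors}\label{sec:direct}

If a factor $3+\e$ suffices, Section~\ref{sec:real} can be skipped. Let $R$ be
the maximum of $M(X,Y)$ over real $X,Y$ with $XX^*,X^*X,YY^*,Y^*Y\le I$. This
is the value of a semidefinite program, and $R\ge\opt_\R(M)$. Run the procedure
of Figure~\ref{fig:round} with $z_r$ uniform in $\{-1,1\}$ and with $1/\sqrt3$
in place of $1/\sqrt2$, so that $A$ and $B$ are real. With $C_{pq}=X_pX_q^*$ we
have $3ZZ^*=XX^*+\sum_{p<q}z_pz_q(C_{pq}+C_{pq}^*)$. Using
$(C+C^*)^2\le2(CC^*+C^*C)$, as in Pisier's estimate~\cite{Pis78}, we get
\[
 9\,\E[(ZZ^*)^2]=(XX^*)^2+\sum_{p<q}(C_{pq}+C_{pq}^*)^2
 \le(XX^*)^2+2\sum_{p\ne q}X_pX_q^*X_qX_p^*\le3XX^*=9\,\E[ZZ^*].
\]
Thus the conclusion of Lemma~\ref{lem:moment} still holds. The proof of
Proposition~\ref{prop:key}, with $c=3/((1-\kappa)\theta)$, now produces real
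feasible $X',Y'$ with
\[
 M(X,Y)=3\kappa\,\E[M(A,B)]+\theta\,M(X',Y').
\]
If $M(X,Y)\ge(1-4\kappa^2)R$, it follows that
$\E[M(A,B)]\ge\frac13(1-8\kappa)R$. Real polar decompositions then convert
$A,B$ to orthogonal matrices. This improves on the factor $3\sqrt3$ of the
direct real procedure in~\cite{NRV}.

\end{document}
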